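\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Decay laws for collision-induced coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that inelastic collisions alone bring a Newton's cradle into
coherent motion, for any number of balls, any masses and any amplitude
below the horizontal. If the restitution coefficient is at most $r<1$,
the relative motion asymptotically shrinks by a factor $r$ or better per
half swing, however the many-body impacts are resolved. This factor is
optimal. Intermittent two-body collisions of $n$ equal balls do better:
their decay exponent per half swing is at least $n(1-r)/4$. For constant
restitution and small $n(1-r)$ it equals $n(1-r)/2$ to leading order,
from every incoherent state. We also find the exact threshold for
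coherence to survive an arbitrary common drive, a stability criterion for
chaotic motion, and a $t^{-5}$ law for viscoelastic balls.
\end{abstract}

\maketitle

\section{Introduction}

Theories of synchronization usually start from a coupling that acts at
all times. The stability of the coherent state is then decided by the
eigenvalues of a coupling matrix~\cite{PC}. For a chain with
nearest-neighbour coupling the smallest nonzero eigenvalue is of order
$n^{-2}$, so long chains are hard to synchronize.

Colliding oscillators have no such matrix, since the motion itself
decides which pair interacts and when. A simultaneous impact of three
bodies is not determined by the conservation laws. Infinitely many
collisions can also occur in a finite time~\cite{MY,BC}. A general theory
must therefore do without the collision sequence.

Newton's cradle is the standard example. Hutzler \textit{et al.}~\cite{Hu}
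observed and simulated its eventual in-phase swinging, and traced it to
dissipation in the impacts. Maiti and Ghosh~\cite{MG} followed the onset
of coherence electrically and optically for two to five balls. They
proposed that the mechanism persists in large populations. Lee and
Hong~\cite{LH} modelled stretchable strings and computed synchronization
rates numerically. The exact results known to us concern two bodies.
Zhou, Hao and Gravish~\cite{ZHG} solved the return map of two colliding
phase oscillators and found a contraction by $r$ per collision. Belan,
Chernykh and Falkovich~\cite{BCF} showed that collisions shift the
Lyapunov exponent of a single separation in a random flow by $\ln r$
times the collision frequency.

In this paper we treat any number of bodies. We prove the proposal of
Ref.~\cite{MG} for instantaneous impacts, and show that the guaranteed
rate of coherence grows with the length of the chain. The proofs combine
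three known tools. These are the correspondence between harmonic and free
motion~\cite{Ni}, the projection onto monotone profiles used for sticky
particles~\cite{NS}, and pair functionals of the type introduced by
Bony~\cite{Bo} and applied to granular gases by Jabin and Rey~\cite{JR}.
We use them to bound the energy that must be lost when approaching balls
are turned into separating ones.

\section{Model}

Consider $n\ge2$ smooth balls on light rigid suspensions of equal length
$l$, touching at equilibrium. Their masses are normalized by
$\sum m_i=1$. Their angles obey $x_1\le\dots\le x_n$, and contact $k$ is
closed when $x_k=x_{k+1}$. The equations of motion are
\begin{equation}
 dx_i=v_i\,dt,\qquad m_i\,dv_i=-m_iF(x_i,t)\,dt+dp_{i-1}-dp_i .
 \label{eom}
\end{equation}
Here $p_k$ is the accumulated impulse at contact $k$, and $p_0=p_n=0$.
For the cradle $F=\omega_0^2\sin x$ with $\omega_0^2=g/l$. We also allow
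other forces, Lipschitz in $x$ and piecewise continuous in $t$.

As in impact mechanics~\cite{St,LZB}, we follow each impact while its
impulse builds up. A \textit{motion} is a locally Lipschitz path
$\tau\mapsto(t,x,v,p)$ obeying Eq.~(\ref{eom}), along which $t$ and the
$p_k$ are nondecreasing and $t$ runs from $0$ to $\infty$. All impulse is
delivered on at most countably many non-overlapping $\tau$-intervals,
called \textit{impacts}. During an impact $t$ is constant and only closed
contacts carry impulse. The rest of the path is \textit{flight}. Values
at time $t$ are taken after any impacts at that time.

Impacts may accumulate, and we do not assume uniqueness. By absolute
continuity, the change of a locally Lipschitz function of the state is
the sum of its changes $\Delta$ over impacts plus the integral of its
rate in flight.

Let $u_k=v_k-v_{k+1}$ and $y_+=\max(y,0)$. In one impact, the work
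absorbed in compression and the work returned in expansion are
\begin{equation}
 W_c=\sum_k\int (u_k)_+\,dp_k,\qquad W_e=\sum_k\int(-u_k)_+\,dp_k .
\end{equation}
We fix $0<r<1$ and study two classes of motion.
\begin{itemize}
\item \textit{General impacts.} The masses are arbitrary, and any number
of contacts may act together. We require only $W_e\le r^2W_c$. This holds
if Stronge's energetic restitution coefficient~\cite{St} is at most $r$
at each contact.
\item \textit{Binary impacts.} The masses are equal. Each impact uses one
contact and turns $u_k>0$ into $-r'u_k$, where $r'\in[0,r]$ may vary
between impacts. Several impacts may occur at one instant, in any order.
\end{itemize}
The second class is contained in the first. It describes intermittent
collisions. The measurements of Ref.~\cite{LH} find collisions to be
two-body, apart from the first one and those close to coherence.

Each class has two constants:
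\begin{equation}
\begin{aligned}
 &\text{general:}&\quad \kappa&=r^{-2},&\quad a&=r^{-1};\\
 &\text{binary:}& \kappa&=1+\frac n2\,(r^{-2}-1),&
 a&=2\Big(\frac{1+r}{2r}\Big)^{n/2}-1 .
\end{aligned}
\end{equation}
For binary impacts $\ln a\ge\frac n2\ln\frac{1+r}{2r}\ge n(1-r)/4$. We
call binary impacts \textit{weakly inelastic} if always $r'\ge r_0$,
where
\begin{equation}
 b=1-\frac n2\,(1-r_0^2)>0 .
\end{equation}

To measure coherence, put $\langle y,z\rangle=\sum m_iy_iz_i$ and
$\|y\|^2=\langle y,y\rangle$. Let $\xi$, $\eta$ and $f$ be the vectors
$(x_i)$, $(v_i)$ and $(F(x_i,t))$ with their mass-weighted means removed.
In flight $\dot\xi=\eta$ and $\dot\eta=-f$. We use
\begin{equation}
 V=\|\xi\|^2,\qquad R=x_n-x_1,\qquad \rho^2=\|\xi\|^2+\|\eta\|^2,
\end{equation}
with a fixed unit of time. The coherent states are those with $\rho=0$.
An impact lowers $\|\eta\|^2$ by $D=2(W_c-W_e)\ge0$ and leaves
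$\langle\xi,\eta\rangle$ unchanged. We call a vector \textit{ordered} if
it has mean zero and nondecreasing entries. Thus $\xi$ is always ordered.

\section{Results and Discussion}

We begin with linear forces, for which there is a law valid over every
half swing. We allow the stiffness to vary, so that the free relative
motion obeys Hill's equation
\begin{equation}
 \ddot s+K(t)s=0 .\label{hill}
\end{equation}

\begin{theorem}\label{half}
Let $F=K(t)x+F_0(t)$. Let $t_0<t_1$ be consecutive zeros of a nonzero
solution of Eq.~(\ref{hill}), and put $G=|\dot s(t_0)/\dot s(t_1)|$. Then
\begin{equation}
 V(t_1)\le G^2V(t_0)/\kappa .\label{law}
\end{equation}
For binary impacts also $R(t_1)\le GR(t_0)/a$. For weakly inelastic
impacts $V(t_1)\ge bG^2V(t_0)$.
\end{theorem}

For small oscillations of the cradle, $t_0$ is arbitrary,
$t_1=t_0+\pi/\omega_0$ and $G=1$.

The proof needs a measure $B(w)$ of the separating part of a mean-zero
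vector $w$. Let $Pw$ be the nondecreasing vector nearest to $w$, and set
\begin{equation}
 B(w)=\|Pw\|^2\quad\text{(general)},\qquad
 B(w)=\frac1{n^2}\sum_{i<j}(w_j-w_i)_+^2\quad\text{(binary)} .
\end{equation}
Both functions are continuously differentiable, and we write
$dB=2\langle A(w),dw\rangle$. In the general case $A(w)=Pw$, as for any
projection onto a closed convex cone.

\begin{lemma}\label{key}
Let $w$ have mean zero and let $h$ be ordered.

(a) $0\le B(w)\le\|w\|^2$, $B(h)=\|h\|^2$ and $B(-h)=0$.

(b) $\langle A(w),h\rangle\ge\max(0,\langle w,h\rangle)$.

(c) If $w=\sigma\eta+c\xi$ with $\sigma\ge0$, then over an impact
$\Delta\|w\|^2=-\sigma^2D$ and $(\kappa-1)\Delta B\le\sigma^2D$. For
weakly inelastic impacts also $(b^{-1}-1)\Delta B\ge\sigma^2D$.
\end{lemma}

\begin{proof}
\textit{General impacts.} By Chebyshev's sum inequality,
$\langle y,h\rangle\ge0$ for every nondecreasing $y$. Hence $P(-h)=0$ and
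$\langle Pw,h\rangle\ge0$. A projection onto a cone containing $h$ also
has $\|Pw\|\le\|w\|$ and $\langle w-Pw,h\rangle\le0$. This gives (a) and
(b).

Suppose that $y=Pw$ has $y_k<y_{k+1}$. Then $y_k$ can be raised slightly,
or $y_{k+1}$ lowered, without leaving the cone. Minimality of the
distance forces $w_k\le y_k$ and $w_{k+1}\ge y_{k+1}$. So in all cases
$y_{k+1}-y_k\le(w_{k+1}-w_k)_+$. At a closed contact
$w_{k+1}-w_k=-\sigma u_k$. During an impact, Eq.~(\ref{eom}) therefore
gives
\[
 d\|w\|^2=-2\sigma^2\sum_ku_k\,dp_k,\qquad
 dB=2\sigma\sum_k(y_{k+1}-y_k)\,dp_k\le2\sigma^2\sum_k(-u_k)_+\,dp_k .
\]
Thus $\Delta B\le2\sigma^2W_e$, and (c) follows from
$(r^{-2}-1)W_e\le W_c-W_e$.

\textit{Binary impacts.} Parts (a) and (b) follow from
\[
 \langle w,h\rangle=\frac1{n^2}\sum_{i<j}(w_j-w_i)(h_j-h_i),\qquad
 \langle A(w),h\rangle=\frac1{n^2}\sum_{i<j}(w_j-w_i)_+(h_j-h_i),
\]
where the first identity holds for any two mean-zero vectors. A collision
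preserves $w_k+w_{k+1}$ and changes $w_k-w_{k+1}$ from $U=\sigma u_k$ to
$-r'U$. It lowers $w_k^2+w_{k+1}^2$ by $(1-r'^2)U^2/2=n\sigma^2D$.

In the sum $n^2B$, the term of the colliding pair rises from $0$ to
$r'^2U^2$. The terms that link this pair to a third ball have the form
$\chi(w_k)+\chi(w_{k+1})$, where both $\chi(y)$ and $y^2-\chi(y)$ are
convex. The same $\chi$ appears twice because the colliding balls are
neighbours. Their two values move closer together at fixed sum, so this
expression changes by an amount between $-(1-r'^2)U^2/2$ and $0$. Summing
over the $n-2$ other balls gives
\[
 \Big[1-\frac n2(1-r'^2)\Big]U^2\le n^2\Delta B\le r'^2U^2 .
\]
Comparison with $n^2\sigma^2D=\frac n2(1-r'^2)U^2$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
Take $s>0$ on $(t_0,t_1)$ and put $w=s\eta-\dot s\xi$. This vector is
constant in flight, and
\[
 w(t_0)=-|\dot s(t_0)|\,\xi(t_0),\qquad w(t_1)=|\dot s(t_1)|\,\xi(t_1).
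\]
The impacts must therefore reverse the order of its entries. Define
\[
 \Phi=\|w\|^2+(\kappa-1)B,\qquad \Psi=\|w\|^2+(b^{-1}-1)B .
\]
By Lemma~\ref{key}(c), $\Phi$ never increases, and for weakly inelastic
impacts $\Psi$ never decreases. For ordered $h$ we have
$\Phi(-h)=\Psi(-h)=\|h\|^2$, $\Phi(h)=\kappa\|h\|^2$ and
$\Psi(h)=\|h\|^2/b$. Both bounds on $V$ follow.

For the bound on $R$, put $\mu=2r/(1+r)$ and
\[
 \alpha_k=w_1+\sum_{j<k}\mu^{-j}(w_{j+1}-w_j),\qquad
 M(w)=\max_{1\le k\le n}\alpha_k .
\]
A collision at contact $k$ moves the amount $J=(1+r')U/2$ from $w_k$ to
$w_{k+1}$. It leaves $\alpha_j$ unchanged for $j<k$. The other new values
are
\[
 \alpha_k'=\alpha_k-\mu^{1-k}J,\qquad
 \alpha_{k+1}'=\alpha_k+\mu^{-k}(r'U-\mu J),\qquad
 \alpha_j'=\alpha_j-\mu^{-k-1}(1-\mu)^2J\quad(j\ge k+2).
\]
Since $r'\le r$ gives $r'U\le\mu J$, the maximum $M$ cannot increase. By
mirror symmetry, neither can
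\begin{equation}
 N(w)=M(w_1,\dots,w_n)+M(-w_n,\dots,-w_1).\label{N}
\end{equation}
For ordered $h$ we have $N(-h)=h_n-h_1$ and
\[
 N(h)=\sum_{j=1}^{n-1}(\mu^{-j}+\mu^{j-n}-1)(h_{j+1}-h_j)
 \ge(2\mu^{-n/2}-1)(h_n-h_1)=aN(-h).
\]
This proves the bound on $R$.
\end{proof}

For general impacts the factor $r^2$ in Eq.~(\ref{law}) is attained, for
every $n$ and all masses. Take $\xi=y(t)h$ with $h$ ordered, where
$y\ge0$ obeys Eq.~(\ref{hill}) and rebounds from zero with
$\dot y\to-r\dot y$. This is Moreau's simultaneous impact
rule~\cite{Mo}. Its impulses are
$dp_k=-\sum_{i\le k}m_ih_i\,d\dot y\ge0$, and $W_e=r^2W_c$. If
$y(t_0)>0$, there is exactly one rebound in $(t_0,t_1)$, and it sends $w$
to $-rw$.

The gain with $n$ is thus a benefit of intermittency. For binary impacts
with constant restitution $r$, the bounds $b$ and $1/\kappa$ coincide at
$n=2$, and for every $n$ they agree to first order in $n(1-r)$.

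The exponential dependence of $a$ on $n(1-r)$ is also of the right order.
Lift only the first ball of a harmonic cradle. Up to scale and an added
constant, $w$ starts as $(1,0,\dots,0)$. The entry $w_k$ cannot fall
before the first collision at contact $k$, which passes on the fraction
$q=(1+r)/2$ of it. This is the leading pulse considered in
Ref.~\cite{MY}. At the end $w_n\ge q^{n-1}$ and
$w_1\le(1-w_n)/(n-1)$, so
\[
 R(t_1)/R(t_0)\ge(nq^{n-1}-1)/(n-1).
\]
As $n\to\infty$ with $\Lambda=n(1-r)/2$ fixed, this tends to
$e^{-\Lambda}$, while $1/a$ tends to $1/(2e^{\Lambda/2}-1)$. In this
limit our exponent is within a factor of two of the best possible one.

We now turn to the true pendulum. Its period depends on its amplitude,
which tends to drive the balls out of phase. The next result shows that
arbitrarily weak dissipation overcomes this effect.

\begin{theorem}\label{pend}
Let $F=\omega_0^2\sin x$, and consider any motion with
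$|x_i|\le\theta_0<\pi/2$. There is a solution $\theta(t)$ of the free
pendulum equation, with period $T$ (taken as $2\pi/\omega_0$ if
$\theta\equiv0$), such that
\begin{equation}
 \limsup_{t\to\infty}\frac{T}{2t}
 \ln\max_i\big(|x_i-\theta|+|v_i-\dot\theta|\big)\le-\ln a .
\end{equation}
If the impacts are weakly inelastic and $\rho(0)>0$, then also
\begin{equation}
 \liminf_{t\to\infty}\frac{T}{2t}\ln\rho\ge\frac12\ln b .
\end{equation}
\end{theorem}

The amplitude condition holds if the total energy is at most that of the
lightest ball held at $\theta_0$. This covers equal balls with one of
them lifted. For binary impacts it holds after any release from rest
within $\pm\theta_0$, because a collision cannot raise the largest
single-ball energy.

The proof uses a version of Theorem~\ref{half} that tolerates errors.

\begin{lemma}\label{block}
Suppose that $f=K(t)\xi+e$ on an interval $[t_0,t_1]$ of length at most
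$L$, with $|K|\le K_0$, $\|e\|\le\delta\|\xi\|$ and $\delta\le1$. Let $H$
be the norm of the $2\times2$ propagator of Eq.~(\ref{hill}) over this
interval, and $Z$ the number of zeros there of a nonzero solution. Then
\[
 \rho(t_1)\le\big(CHa^{-Z}+C'\delta\big)\rho(t_0),
\]
and for weakly inelastic impacts
\[
 \rho(t_1)\ge\big(b^{Z/2}/(CH)-C'\delta\big)\rho(t_0).
\]
Here $C$ depends only on $n,r,r_0$, and $C'$ also on $K_0,L$.
\end{lemma}

\begin{proof}
For general impacts put $N=\sqrt\Phi$, and for binary impacts use
Eq.~(\ref{N}). Both functions are Lipschitz and comparable to $\|w\|$. In
the binary case this holds because each $w_k$ is a convex combination of
$\alpha_1,\dots,\alpha_k$, so that $N\ge\max w_k-\min w_k$.

For a nonzero solution $s$ put $w=\operatorname{sgn}(s)(s\eta-\dot s\xi)$.
Impacts do not increase $N(w)$. At each interior zero of $s$, the vector
$w$ jumps from $|\dot s|\xi$ to its negative, which divides $N$ by at
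least $a$. By Sturm's separation theorem there are $Z+O(1)$ such zeros.
In flight $\|\dot w\|\le\delta|s|\rho$, and Gronwall's inequality gives
$\rho\le C'\rho(t_0)$. If $(s,\dot s)$ is a unit vector at one endpoint,
we obtain
\begin{equation}
 \|w(t_1)\|\le Ca^{-Z}\|w(t_0)\|+C'\delta\rho(t_0).\label{up}
\end{equation}
In the weakly inelastic case, $\sqrt\Psi$ does not decrease at impacts
and is multiplied by $\sqrt b$ at each zero. Hence
\begin{equation}
 \|w(t_1)\|\ge C^{-1}b^{Z/2}\|w(t_0)\|-C'\delta\rho(t_0).\label{down}
\end{equation}

Apply Eq.~(\ref{up}) to the solutions with data $(1,0)$ and $(0,1)$ at
$t_1$. Then $w(t_1)$ is $\pm\eta(t_1)$ or $\pm\xi(t_1)$. The propagator
has determinant one, so its inverse also has norm $H$, and
$\|w(t_0)\|\le H\rho(t_0)$. This gives the first claim. For the second,
use the same data at $t_0$ in Eq.~(\ref{down}). Both solutions have
$\|w(t_1)\|\le H\rho(t_1)$, and one has $\|w(t_0)\|\ge\rho(t_0)/\sqrt2$.
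\end{proof}

We also need an estimate that holds far from coherence. Suppose that on
the range of positions visited
\begin{equation}
 0<\omega_-^2\le\frac{F(y,t)-F(x,t)}{y-x}\le\omega_+^2 .\label{slope}
\end{equation}
Then $f-\omega_-^2\xi$ and $\omega_+^2\xi-f$ are ordered. Define
\[
 Q=\int_0^\pi B(w^\phi)\,d\phi,\qquad
 w^\phi=\eta\sin\phi-\omega_-\xi\cos\phi .
\]
In flight
$\dot w^\phi=-\omega_-\partial_\phi w^\phi-(f-\omega_-^2\xi)\sin\phi$. By
Lemma~\ref{key}(b), the last term cannot increase $B$. The first term
contributes $-\omega_-[B(w^\pi)-B(w^0)]=-\omega_-^3V$ to $\dot Q$. With
Lemma~\ref{key}(c), this gives
\begin{equation}
 \dot Q\le-\omega_-^3V,\qquad \Delta Q\le\frac{\pi D}{2(\kappa-1)} .
 \label{Q}
\end{equation}
Chebyshev's inequality also gives
\begin{equation}
 \frac{d}{dt}\langle\xi,\eta\rangle=\|\eta\|^2-\langle\xi,f\rangle
 \ge\|\eta\|^2-\omega_+^2V .\label{vir}
\end{equation}

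\begin{proof}[Proof of Theorem~\ref{pend}]
\textit{Convergence.} Equation~(\ref{slope}) holds with
$\omega_-^2=\omega_0^2\cos\theta_0$ and $\omega_+=\omega_0$. The energy
$E=\sum m_i[v_i^2/2+\omega_0^2(1-\cos x_i)]$ is constant in flight and
falls by $D/2$ in an impact. So $\sum D\le2E(0)$, and Eq.~(\ref{Q})
yields
\begin{equation}
 \omega_-^3\int_0^\infty V\,dt\le Q(0)+\frac{\pi E(0)}{\kappa-1}.
 \label{int}
\end{equation}
Since $\langle\xi,\eta\rangle$ is bounded, Eq.~(\ref{vir}) then gives
$\int_0^\infty\rho^2dt<\infty$. The function $\rho^2$ rises at a bounded
rate and jumps only downwards, so $\rho\to0$.

The mean angle $\bar x=\sum m_ix_i$ feels no impacts. Taylor's formula
gives
\begin{equation}
 |\ddot{\bar x}+\omega_0^2\sin\bar x|\le\tfrac12\omega_0^2V\sin\theta_0 .
 \label{cm}
\end{equation}
By Eq.~(\ref{int}), the pendulum energy $\bar E$ of $\bar x$ has a limit.
This limit is at most $\omega_0^2(1-\cos\theta_0)$, since otherwise
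$\bar x$ would leave $[-\theta_0,\theta_0]$. Let $T$ be the period at the
limiting energy.

\textit{Rate.} Fix $L$. On $[t,t+L]$, every $x_i$ is within $o(1)$, as
$t\to\infty$, of one free solution $\vartheta$ with the limiting energy.
So Lemma~\ref{block} applies with $K=\omega_0^2\cos\vartheta$ and
$\delta=o(1)$.

Equation~(\ref{hill}) is solved by $\dot\vartheta$, or by
$\sin\omega_0t$ if $\vartheta\equiv0$. Hence $Z=2L/T+O(1)$. The period
depends smoothly on the energy, so the free flow $\varphi_t$ has
derivative $O(1+|t|)$, uniformly near the limiting energy. In particular
$H=O(1+L)$. Each interval therefore multiplies $\rho$ by at most
$C(1+L)a^{-2L/T}+o(1)$, with $C$ independent of $L$. Within an interval
$\rho$ grows by at most a bounded factor. Iterating, and then letting
$L\to\infty$, gives $\limsup(T/2t)\ln\rho\le-\ln a$.

\textit{Phase.} Put $z=(\bar x,\dot{\bar x})$. By Eq.~(\ref{cm}), the
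point $\varphi_{-t}z(t)$ moves with speed $O((1+t)V)$. It converges to
some $z_\infty$, and
\[
 |z(t)-\varphi_tz_\infty|\le C(1+t)\int_t^\infty(1+t')V(t')\,dt' .
\]
Since $V\le\rho^2$, the first claim holds with
$(\theta,\dot\theta)=\varphi_tz_\infty$.

\textit{Lower bound.} Suppose that $\rho$ first vanishes at $t_1>0$. On a
short interval $[t_0,t_1]$ the vector $\xi$ is small. So
Lemma~\ref{block} applies with $K=\omega_0^2\cos\bar x$ and arbitrarily
small $\delta$. It gives $\rho(t_1)>0$, a contradiction. Thus $\rho$ stays
positive. Each late interval of length $L$ multiplies it by at least
$b^{L/T}/[C(1+L)]-o(1)$. Iterating and letting $L\to\infty$ completes the
proof.
\end{proof}

For binary impacts with constant restitution and small $n(1-r)$, the
upper and lower decay exponents per half swing are therefore both
\begin{equation}
 \Gamma=\frac{n(1-r)}2\,\big[1+O\big(n(1-r)\big)\big],
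\end{equation}
with an absolute constant in the error term. The contact sequences in
Ref.~\cite{MG} vary strongly between runs. In our model such variations
do not affect $\Gamma$ at leading order.

As an illustration, $n=5$ and $r=0.95$ give exponents between $0.125$ and
$0.140$, against $0.051$ for simultaneous impacts. With a half period of
$0.21$~s the decay time is then $1.5$--$1.7$~s. This is comparable to the
$1$--$4$~s of collisions reported in Ref.~\cite{MG}, although $r$ was not
measured there.

We can also show that the coherent state in that protocol is a real
oscillation. Release one of $n$ equal balls from the angle $\theta_0$.
Then $Q(0)=\pi\omega_-^2V(0)/4$, $V(0)\le\theta_0^2/n$ and
$E(0)\le\omega_0^2\theta_0^2/2n$. The quantity $\sqrt{2\bar E}$ starts at
$2\omega_0\sin(\theta_0/2n)$. By Eqs.~(\ref{int}) and (\ref{cm}) it
changes by at most
\[
 \frac{\omega_0\theta_0}{n}\;
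 \frac{\pi\theta_0\sin\theta_0}{8\cos^{3/2}\theta_0}\;
 \frac{\kappa+1}{\kappa-1}.
\]
At $\theta_0=20^\circ$ the relative change is below
$0.052(\kappa+1)/(\kappa-1)$. So $\theta\not\equiv0$ whenever
$\kappa>1.11$. This includes every $n$ for $r\le0.94$, and five balls
with binary impacts for $r\le0.97$.

So far the pendulums have not been driven. A common drive can feed the
relative motion, for example by parametric resonance. There is an exact
limit to what collisions can withstand.

\begin{theorem}\label{drive}
Let $F(x,t)$ be any force satisfying Eq.~(\ref{slope}). If
\begin{equation}
 \omega_+^2/\omega_-^2<\kappa ,\label{crit}
\end{equation}
then every motion obeys $\rho(t)\le Ce^{-ct}\rho(0)$, where $C,c>0$
depend only on $\omega_\pm$ and $\kappa$. For general impacts the
condition reads $r<\omega_-/\omega_+$. It cannot be weakened, for any $n$
or any masses.
\end{theorem}

\begin{proof}
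Put $\kappa_0=\omega_+^2/\omega_-^2$ and
$\mathcal L_0=\|\eta\|^2+(\kappa_0-1)B(\eta)+\omega_+^2V$. Using both
halves of Lemma~\ref{key}(b), we find in flight
\[
 \tfrac12\dot{\mathcal L}_0
 =\langle\eta,\omega_+^2\xi-f\rangle-(\kappa_0-1)\langle A(\eta),f\rangle
 \le-\kappa_0\langle A(\eta),f-\omega_-^2\xi\rangle\le0 .
\]
Over an impact $\Delta\mathcal L_0\le-D(\kappa-\kappa_0)/(\kappa-1)$. By
Eqs.~(\ref{Q}) and (\ref{vir}), the function
\[
 \mathcal L=\mathcal L_0+\frac2\pi(\kappa-\kappa_0)Q
 -\varepsilon\langle\xi,\eta\rangle
\]
does not increase at impacts, and in flight
\[
 \dot{\mathcal L}\le-\varepsilon\|\eta\|^2
 -\Big[\frac2\pi(\kappa-\kappa_0)\omega_-^3-\varepsilon\omega_+^2\Big]V .
\]
For small $\varepsilon>0$, $\mathcal L$ is comparable to $\rho^2$ and so
decays exponentially.

For the converse take $F=K(t)x$. Let $K$ equal $\omega_+^2$ for a time
$\pi/2\omega_+$, then $\omega_-^2$ for a time $\pi/2\omega_-$, and
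repeat. Theorem~\ref{half} applies to each cycle with
$G=\omega_+/\omega_-$. The motions $\xi=y(t)h$ attain equality in
Eq.~(\ref{law}), so they do not decay when $r\ge\omega_-/\omega_+$.
\end{proof}

For weakly inelastic impacts, the same drive prevents coherence from
every state with $V(0)>0$ once $\omega_+^2/\omega_-^2\ge1/b$. At constant
restitution, the binary form of Eq.~(\ref{crit}) is therefore sharp to
first order in $n(1-r)$. It shows that any drive satisfying
Eq.~(\ref{slope}) is overcome by a population
\[
 n>\frac{2r^2}{1-r^2}\Big(\frac{\omega_+^2}{\omega_-^2}-1\Big).
\]

When the stiffness changes sign, as for a chaotically driven pendulum, we
still obtain a criterion for linear stability. Linearizing the force
about a coherent motion $\theta(t)$ gives $f=K(t)\xi$ with
$K=\partial_xF(\theta(t),t)$. The impact rules are kept unchanged.

\begin{theorem}\label{chaos}
Suppose that the Lyapunov exponent $\lambda=\lim t^{-1}\ln H$ and the
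density of zeros $\nu=\lim Z/t$ of Eq.~(\ref{hill}) on $[0,t]$ exist.
Every motion of the linearized system obeys
\[
 \limsup_{t\to\infty}t^{-1}\ln\rho\le\lambda-\nu\ln a .
\]
If the impacts are weakly inelastic and $\xi(0),\eta(0)$ are linearly
independent, then $\liminf t^{-1}\ln\rho\ge\lambda+\frac\nu2\ln b$.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{block} with $\delta=0$. For the second,
choose for each $t$ a solution with $|(s,\dot s)|$ equal to $1$ at time
$0$ and to $1/H$ at time $t$. Independence bounds $\|w(0)\|$ from below,
uniformly in this choice. Also $\|w(t)\|\le\rho(t)/H$. Now apply
Eq.~(\ref{down}) with $\delta=0$.
\end{proof}

For $n=2$ the upper bound is the known exponent
$\lambda+\nu\ln r$~\cite{BCF}. For larger $n$, binary impacts linearly
stabilize any chaotic coherent motion with $\nu>0$ once
$n>4\lambda/[\nu(1-r)]$. Lengthening the chain thus helps here, whereas
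it hinders a chain with sustained nearest-neighbour coupling~\cite{PC}.

One further point concerns real steel balls, which become more elastic at
low impact speed $u$. Viscoelastic theory gives
$1-r'\propto u^{1/5}$~\cite{KK}, and Ref.~\cite{LH} uses a fit close to
this law. No uniform bound $r'\le r<1$ then holds, and the decay becomes
algebraic.

\begin{theorem}\label{visco}
Let $F=x$. Consider binary impacts with
$c_1u^\beta\le1-r'^2\le c_2u^\beta$ at all speeds that occur, where
$c_1,c_2,\beta>0$. Unless $V$ vanishes identically after a finite time,
$\sup_{t'\ge t}V(t')$ lies between two positive multiples of
$t^{-2/\beta}$ for large $t$.
\end{theorem}

\begin{proof}
Use $w$ as in Theorem~\ref{half} with $s=\sin(t-t_0)$, so that $U\le u$.
A collision lowers $\|w\|^2$ by at least $c_1U^{2+\beta}/2n$. By the
convexity argument of Lemma~\ref{key}, it raises
$\sum_{i<j}(w_j-w_i)_+^{2+\beta}$ by at most $U^{2+\beta}$. This sum
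starts at zero. By Jensen's inequality its final value is at least
$\frac{n^2}2[2V(t_0+\pi)]^{1+\beta/2}$. With $S_m=\sup_{t\ge m\pi}V$, we
get
\[
 S_m\ge S_{m+1}+\frac{nc_1}4\,(2S_{m+1})^{1+\beta/2}.
\]
If no $S_m$ vanishes, the increments of $S_m^{-\beta/2}$ are therefore
bounded below by a positive constant.

Since $\|w\|$ never increases, $\|\eta(t)\|^2\le V(t-\pi/2)$. So all
collisions after time $(m+1)\pi$ have $u^2\le2nS_m$. The lower bound of
Theorem~\ref{half} uses only $r_0\le r'\le1$. For large $m$ it gives
\[
 S_{m+2}\ge(1-CS_m^{\beta/2})S_{m+1}.
\]
Thus eventually $S_m\le2S_{m+1}$, and the same inequality then bounds the
increments of $S_m^{-\beta/2}$ from above.
\end{proof}

For $\beta=1/5$, the envelope of the relative amplitude decays as
$t^{-5}$ for every number of balls.

\section{Conclusions}

We have shown that collisions produce coherence in a cradle of any size,
and we have bounded the rate without knowing the collision sequence.
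Arbitrary many-body impacts guarantee the optimal factor $r$ per half
swing. Intermittent collisions of equal balls guarantee an exponent
proportional to $n(1-r)$, which lets a large population resist a common
drive.

The model assumes equal lengths and instantaneous, frictionless impacts.
It does not describe the last stage of a real experiment, when contact
times become comparable with the period. Theorem~\ref{chaos} concerns
linear stability only, and the best exponent for binary impacts at large
$n(1-r)$ remains open.

\end{document}
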